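\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Mt}{\widetilde M_{LRO}}

\title{Sprinkling and the Continuity Criterion\\ for the Ising Magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Duminil-Copin and Sidoravicius proved that a ferromagnetic Ising model on $\Z^d$ has no spontaneous magnetization if its free state has no long range order. We give a short proof of their theorem, in every dimension and for all the summable interactions which it covers. The argument takes place in one finite box. In place of infinite volume currents, their ergodicity and the Burton--Keane theorem, it uses a count: the number of clusters attached to the boundary is small compared with the volume, and it drops by one each time independently added bonds join two of them.
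\end{abstract}

\section{Introduction}

An Ising ferromagnet can be tested for order in two ways. One may ask whether distant spins are correlated in the state with free boundary conditions, or whether a spin feels a distant plus boundary. The infrared bound answers the first question at the critical point, while the continuity of the phase transition is a matter of the second. The passage from one to the other is the main theorem of Aizenman, Duminil-Copin and Sidoravicius \cite{ADS15}, and it is what settled the three dimensional case.

Most of the work in \cite{ADS15} goes into constructing a duplicated system of random currents on $\Z^d$ and showing that it has at most one infinite cluster. The purpose of this note is to show that much less is needed. The influence of the boundary is carried by the odd part of a single current, and the duplicated system contains an independent Bernoulli percolation on top of that odd part. It is enough to show that the Bernoulli bonds join clusters which \emph{were already attached to the boundary before these bonds were added}. This follows by adding the bonds one block at a time and counting.

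\subsection{Notation}

We consider spins $\sigma_x=\pm1$, $x\in\Z^d$, $d\ge1$, with pair couplings $J_{x,y}=J_{y,x}$. A pair $\{x,y\}$ of distinct sites with $J_{x,y}>0$ is called a \emph{bond}. The assumptions are those of \cite{ADS15}:
\begin{enumerate}[noitemsep]
\item[\bf C1] $J_{x,y}=J_{0,y-x}$;
\item[\bf C2] $J_{x,y}\ge0$;
\item[\bf C3] $\sum_x J_{0,x}<\infty$;
\item[\bf C4] any two sites are joined by a path of bonds.
\end{enumerate}
For finite $\Lambda\subset\Z^d$ and a boundary condition $\tau$, let $\av{\cdot}^\tau_{\Lambda,\beta}$ be the average over $\sigma\in\{-1,1\}^\Lambda$ with weights proportional to
\[
\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda}J_{x,y}\sigma_x\sigma_y+\beta\sum_{x\in\Lambda,\;y\notin\Lambda}J_{x,y}\sigma_x\tau_y\Big).
\]
The superscripts $0$ and $\pm$ stand for $\tau\equiv0$ and $\tau\equiv\pm1$. We write $\sigma_A=\prod_{x\in A}\sigma_x$.

By the Griffiths inequalities \cite{Gri67,KS68}, $\av{\sigma_A}^0_{\Lambda,\beta}$ is nondecreasing in $\Lambda$ and in $\beta$, and $\av{\sigma_A}^+_{\Lambda,\beta}$ is nonincreasing in $\Lambda$. The limits $\av{\cdot}^0_\beta$ and $\av{\cdot}^+_\beta$ therefore exist and are translation invariant. With $m^*(\beta):=\av{\sigma_0}^+_\beta$ the spontaneous magnetization, the same inequalities give, for $x,y\in\Lambda$,
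\begin{equation}\label{eq:griffiths}
\av{\sigma_x\sigma_y}^0_{\Lambda,\beta}\le\av{\sigma_x\sigma_y}^0_\beta ,
\qquad
m^*(\beta)^2\le\av{\sigma_x\sigma_y}^+_\beta\le\av{\sigma_x\sigma_y}^+_{\Lambda,\beta}.
\end{equation}
The critical point is $\beta_c:=\inf\{\beta: m^*(\beta)>0\}$, which is positive by {\bf C3}.

\subsection{Statement of the main result}

For finite nonempty $B\subset\Z^d$ define $M_B(\beta)\ge0$ and the long range order parameter by
\[
M_B(\beta)^2:=\frac1{|B|^2}\sum_{x,y\in B}\av{\sigma_x\sigma_y}^0_\beta ,
\qquad
\Mt(\beta):=\inf_B M_B(\beta).
\]

\begin{theorem}[\cite{ADS15}]\label{thm:main}
Assume {\bf C1}--{\bf C4} and let $\beta\in[0,\infty)$. If $\Mt(\beta)=0$, then $m^*(\beta)=0$ and there is exactly one Gibbs state at $\beta$. Moreover, any choice of Gibbs states at $\beta'$ converges to this state as $\beta'\to\beta$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
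\item[i.] The case of interest is $\beta=\beta_c$. There the theorem says that $\Mt(\beta_c)=0$ implies the continuity of the phase transition.
\item[ii.] The proof that $m^*(\beta)=0$ uses no outside result other than the Griffiths inequalities. The assertions on Gibbs states then follow from the FKG inequality by a classical argument, recalled in the Appendix.
\end{enumerate}

\subsection{Application to reflection positive models}

Let $\mathcal E(p):=\sum_x J_{0,x}\,(1-\cos(p\cdot x))$. As in \cite{ADS15}, the infrared bound of \cite{FSS76,FILS78} verifies the hypothesis of Theorem~\ref{thm:main} in the following situation.

\begin{corollary}[\cite{ADS15}]\label{cor:rp}
Assume {\bf C1}--{\bf C4} and $\beta_c<\infty$. If $J$ is reflection positive and $1/\mathcal E$ is integrable on $[-\pi,\pi]^d$, then $m^*$ vanishes and is continuous at $\beta_c$.
\end{corollary}

This includes the nearest neighbor model in every dimension $d\ge3$.

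\subsection{Past results and their relation to the present proof}

For the nearest neighbor model, continuity at $\beta_c$ goes back to Yang \cite{Yan52} for $d=2$ and to Aizenman and Fern\'andez \cite{AF86} for $d\ge4$. The proof of Theorem~\ref{thm:main} in \cite{ADS15} (see also the exposition in \cite{DC17}) constructs infinite volume currents, deduces their ergodicity from mixing properties of the Gibbs states, establishes insertion tolerance, and adapts the argument of Burton and Keane \cite{BK89}. Raoufi \cite{Rao20} proved the stronger statement that the free and plus states agree on even observables at every $\beta$. His proof starts from the same infinite volume currents and the same uniqueness theorem.

The closest work in finite volume is that of Pei \cite{Pei26}, who obtains polynomial decay of the critical magnetization in a box for the nearest neighbor model in $d\ge3$. Building on Hutchcroft \cite{Hut20}, he conditions on the parities of two currents and applies to the remaining Bernoulli bonds the two-arm estimate of \cite{AKN87,GGR88}. This involves a cluster exploration and a large deviation bound. A further argument, based on the Simon--Lieb inequality and on lower bounds for critical correlations, passes from neighboring sites to distant ones. We share with \cite{Pei26} the use of these Bernoulli bonds, and of monotonicity in the volume to make up for the lack of translation invariance. We need neither the two-arm estimate nor the passage to distant sites, but we do not obtain a polynomial rate.

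Several of our ingredients are known, and are reproved here in the form in which they are used. The description of a double current as two high temperature graphs together with a Bernoulli percolation is from the line of work \cite{Lis17,Kla22,HJK25}. Lemma~\ref{lem:switch} is the switching lemma of \cite{GHS70,Aiz82,ADS15} in that language. The change of parity along a path in Lemma~\ref{lem:boundary} and the second moment step in Section~\ref{sec:proof} are adapted from \cite{ADS15}. Comparing the number of boundary clusters with the volume is an idea of \cite{AKN87,GGR88}, and the merging of large clusters by sprinkling is the theme of \cite{BHS00,BT17}. What we add is the observation that only the sites anchored in the sense of Definition~\ref{def:anchored} matter, and that for these the count in Proposition~\ref{prop:merge} replaces the uniqueness theorem.

\section{The sprinkled high temperature representation and its percolation properties}

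\paragraph{Notation.} Fix $\beta>0$ and omit it from the notation. For finite $\Lambda$, let $E_\Lambda$ be the set of bonds with both ends in $\Lambda$. A set $\eta\subset E_\Lambda$ is viewed as a graph with vertex set $\Lambda$. Its connected components are its \emph{clusters}, and its vertices of odd degree are its \emph{sources}, whose set is denoted $\partial\eta$. Paths are self-avoiding and are identified with their sets of bonds.

With $\sd$ the symmetric difference, $\partial(\eta\sd\eta')=\partial\eta\sd\partial\eta'$. A path from $x$ to $y\ne x$ has sources $\{x,y\}$. Conversely, if $\partial\eta=\{x,y\}$ then $\eta$ connects $x$ to $y$, since each cluster has an even number of sources.

\subsection{The representation}

For a bond $e$ and a site $x\in\Lambda$ put
\[
t_e:=\tanh(\beta J_e)\in(0,1),\qquad s_x:=\tanh\Big(\beta\sum_{y\notin\Lambda}J_{x,y}\Big),
\]
and write $t^\eta=\prod_{e\in\eta}t_e$ and $s^A=\prod_{x\in A}s_x$. The plus weight of $\sigma$ is proportional to $\prod_{e\in E_\Lambda}(1+t_e\sigma_e)\prod_{x\in\Lambda}(1+s_x\sigma_x)$, and the free weight to the first product alone. Expanding the products and summing over $\sigma$ gives the high temperature expansion: for $A\subset\Lambda$,
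\begin{equation}\label{eq:ht}
\begin{aligned}
\av{\sigma_A}^+_\Lambda&=\sum_{\eta\subset E_\Lambda}w^+_A(\eta),
&\qquad w^+_A(\eta)&:=\frac{t^\eta\,s^{\partial\eta\sd A}}{Z^+},\\
\av{\sigma_A}^0_\Lambda&=\sum_{\eta\subset E_\Lambda}w^0_A(\eta),
& w^0_A(\eta)&:=\frac{t^\eta\,\ind{\partial\eta=A}}{Z^0}.
\end{aligned}
\end{equation}
Here $Z^+$ and $Z^0$ are the constants that make $w^+_\emptyset$ and $w^0_\emptyset$ probability distributions.

Let $\nu$ be the law of the random set $\xi\subset E_\Lambda$ that contains each bond $e$ independently with probability $t_e^2$. On triples $(\eta,\eta',\xi)$ consider the product measures
\[
\bP^{A,A'}_\Lambda:=w^+_A\otimes w^0_{A'}\otimes\nu ,
\]
whose total mass is $\av{\sigma_A}^+_\Lambda\av{\sigma_{A'}}^0_\Lambda$. In particular $\bP_\Lambda:=\bP_\Lambda^{\emptyset,\emptyset}$ is a probability measure, and we denote its expectation by $\bE_\Lambda$. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same cluster of
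\[
\omega:=\eta\cup\eta'\cup\xi .
\]

\begin{lemma}[Switching]\label{lem:switch}
For $x,y\in\Lambda$ and $A\subset\Lambda$,
\[
\bP^{A,\emptyset}_\Lambda[x\leftrightarrow y]=\av{\sigma_A\sigma_x\sigma_y}^+_\Lambda\,\av{\sigma_x\sigma_y}^0_\Lambda .
\]
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Fix a value of $\omega$ that contains a path $\gamma$ from $x$ to $y$. For $\eta,\eta'\subset\omega$,
\[
t^\eta\,t^{\eta'}\,\nu[\xi:\eta\cup\eta'\cup\xi=\omega]
=t^{\eta\sd\eta'}\,\big(t^{\omega\setminus(\eta\sd\eta')}\big)^2\prod_{e\in E_\Lambda\setminus\omega}(1-t_e^2),
\]
which depends on $(\eta,\eta')$ only through $\eta\sd\eta'$. The involution $(\eta,\eta')\mapsto(\eta\sd\gamma,\eta'\sd\gamma)$ of pairs of subsets of $\omega$ preserves $\eta\sd\eta'$ and changes both source sets by $\{x,y\}$. Hence this value of $\omega$ has the same mass under $\bP_\Lambda^{A,\emptyset}$ and under $\bP_\Lambda^{A\sd\{x,y\},\{x,y\}}$. The latter measure is supported on $\{x\leftrightarrow y\}$, so summing over $\omega$ yields its total mass.
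\end{proof}

\subsection{Merging of the anchored clusters}

\begin{definition}\label{def:anchored}
A site is \emph{anchored} if its cluster in $\eta$ contains a source of $\eta$. The set of anchored sites is denoted $U=U(\eta)$.
\end{definition}

Under $\bP_\Lambda$ the sources of $\eta$ are produced by the boundary condition, and there are few of them. Indeed, if $x\in\partial\eta$ then $w^+_\emptyset(\eta)=s_x\,w^+_{\{x\}}(\eta)$. By \eqref{eq:ht} it follows that $\bP_\Lambda[x\in\partial\eta]\le s_x\av{\sigma_x}^+_\Lambda\le s_x$. Since $\tanh a\le a$,
\begin{equation}\label{eq:few}
\frac{\bE_\Lambda|\partial\eta|}{|\Lambda|}\ \le\ \beta\sum_{u\in\Z^d}J_{0,u}\,\frac{|\{x\in\Lambda:x+u\notin\Lambda\}|}{|\Lambda|}\ \longrightarrow\ 0
\end{equation}
along cubes $\Lambda$ whose side tends to infinity, by {\bf C3} and dominated convergence.

\begin{proposition}\label{prop:merge}
For every finite $S\subset\Z^d$ and $\varepsilon>0$ there is a cube $\Lambda\supset S$ such that
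\[
\bP_\Lambda\big[\,S\cap U\text{ meets more than one cluster of }\omega\,\big]\le\varepsilon .
\]
\end{proposition}

\begin{proof}
By {\bf C4} there is a finite set $F$ of bonds forming a connected graph whose vertices include $S$. Let $Q$ be a cube containing this graph, and put $\rho:=(t^F)^2>0$. Take a large cube $\Lambda$ tiled by disjoint translates $Q+z_1,\dots,Q+z_N$, and write $S_i=S+z_i$ and $F_i=F+z_i$. We add the Bernoulli bonds to $\eta$ one tile at a time:
\[
\omega_i:=\eta\cup\big(\xi\cap(F_1\cup\dots\cup F_i)\big),\qquad 0\le i\le N .
\]
Let $K_i$ be the number of clusters of $\omega_i$ that meet $\partial\eta$. Then
\[
|\partial\eta|\ge K_0\ge K_1\ge\dots\ge K_N\ge0 .
\]

Let $\mathcal A_i$ be the event that $S_i\cap U$ meets more than one cluster of $\omega_{i-1}$. It is determined by $\eta$ and by $\xi\cap(F_1\cup\dots\cup F_{i-1})$. It is therefore independent of the event $\{F_i\subset\xi\}$, which has probability $\rho$. When both occur, two distinct clusters of $\omega_{i-1}$ are joined in $\omega_i$. Each of them contains an anchored site, hence meets $\partial\eta$, and so $K_i\le K_{i-1}-1$. Consequently
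\[
\rho\sum_{i=1}^N\bP_\Lambda[\mathcal A_i]\ \le\ \bE_\Lambda[K_0-K_N]\ \le\ \bE_\Lambda|\partial\eta| .
\]
Since $N=|\Lambda|/|Q|$, it follows from \eqref{eq:few} that for $\Lambda$ large enough some $i$ has $\bP_\Lambda[\mathcal A_i]\le\varepsilon$. Outside $\mathcal A_i$, all the sites of $S_i\cap U$ are connected to each other in $\omega_{i-1}\subset\omega$. By {\bf C1}, the cube $\Lambda-z_i$ has the required property.
\end{proof}

\begin{remark}
The proposition says nothing about sites that are connected to a source only with the help of $\eta'$ or $\xi$. This is why it is easier than the uniqueness of the infinite cluster: the set $U$ is fixed before any Bernoulli bond is revealed. The next lemma shows that nothing is lost by this restriction.
\end{remark}

\section{Proofs of the main results}

\subsection{A bound on the influence of the boundary}

\begin{lemma}\label{lem:boundary}
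Let $\gamma\subset E_\Lambda$ be a path from $x$ to $y\neq x$, with vertex set $V$. Then
\[
\av{\sigma_x\sigma_y}^+_\Lambda-\av{\sigma_x\sigma_y}^0_\Lambda\ \le\ \frac1{t^\gamma}\,\bP_\Lambda[V\cap U\ne\emptyset].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch} with $A=\{x,y\}$, the left side equals $\bP_\Lambda^{\{x,y\},\emptyset}[x\nleftrightarrow y]$. As $\eta\subset\omega$, this is at most the sum of $w^+_{\{x,y\}}(\eta)$ over those $\eta$ that do not connect $x$ to $y$.

Change variables to $\zeta=\eta\sd\gamma$. Then $\partial\zeta=\partial\eta\sd\{x,y\}$ and $t^\zeta\ge t^\eta t^\gamma$, so
\[
w^+_{\{x,y\}}(\eta)\le w^+_\emptyset(\zeta)/t^\gamma .
\]
It remains to check that $\eta$ connects $x$ to $y$ whenever $V\cap U(\zeta)=\emptyset$. In that case let $\zeta_0$ be the set of bonds in the clusters of $\zeta$ that meet $V$. These clusters contain no source, so $\partial(\zeta_0\sd\gamma)=\{x,y\}$. Also $\zeta_0\sd\gamma\subset\zeta\sd\gamma=\eta$, because $\zeta\cap\gamma\subset\zeta_0\subset\zeta$. Thus $\eta$ connects $x$ to $y$.
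\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The case $\beta=0$ being trivial, let $\beta>0$. Fix $x\ne y$ and, by {\bf C4}, a path of bonds $\gamma$ from $x$ to $y$, with vertex set $V$. Given a finite nonempty set $B$ and $\varepsilon>0$, let $\Lambda$ be the cube that Proposition~\ref{prop:merge} provides for $S=B+V$.

Lemma~\ref{lem:switch} with $A=\emptyset$ and \eqref{eq:griffiths} show that, for $a,a'\in S$,
\[
\bP_\Lambda[a,a'\in U]\ \le\ \bP_\Lambda[a\leftrightarrow a']+\varepsilon\ \le\ \av{\sigma_a\sigma_{a'}}^0+\varepsilon .
\]
By the Cauchy--Schwarz inequality and the translation invariance of $\av{\cdot}^0$, each $v\in V$ therefore satisfies
\begin{equation}\label{eq:second}
\Big(\frac1{|B|}\sum_{b\in B}\bP_\Lambda[b+v\in U]\Big)^2
\le\frac1{|B|^2}\sum_{b,b'\in B}\bP_\Lambda[b+v,\,b'+v\in U]
\le M_B^2+\varepsilon .
\end{equation}
On the other hand, for each $b\in B$ the path $\gamma+b$ lies in $\Lambda$. Translation invariance, \eqref{eq:griffiths} and Lemma~\ref{lem:boundary} give
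\begin{align*}
\av{\sigma_x\sigma_y}^+-\av{\sigma_x\sigma_y}^0
&\le\av{\sigma_{x+b}\sigma_{y+b}}^+_\Lambda-\av{\sigma_{x+b}\sigma_{y+b}}^0_\Lambda\\
&\le\frac1{t^\gamma}\sum_{v\in V}\bP_\Lambda[b+v\in U].
\end{align*}
Average over $b\in B$ and apply \eqref{eq:second}. The resulting bound, $|V|\,(M_B^2+\varepsilon)^{1/2}/t^\gamma$, no longer involves $\Lambda$. Since $\varepsilon$ and $B$ are arbitrary,
\begin{equation}\label{eq:final}
\av{\sigma_x\sigma_y}^+-\av{\sigma_x\sigma_y}^0\ \le\ \frac{|V|}{t^\gamma}\;\Mt .
\end{equation}

Now suppose that $\Mt=0$. By \eqref{eq:griffiths} and \eqref{eq:final}, $(m^*)^2\le\av{\sigma_x\sigma_y}^0$ for all $x\ne y$, and this also holds trivially for $x=y$. Averaging over $x,y\in B$ gives $m^*\le M_B$ for every $B$, so $m^*=0$. The statements on Gibbs states follow from Proposition~\ref{prop:gibbs}. \qed

\subsection{Proof of Corollary~\ref{cor:rp}}

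This deduction is the one in \cite{ADS15}. The infrared bound \cite{FSS76,FILS78} (see also \cite{Bis09}) states that for reflection positive $J$, for $0<\beta<\beta_c$ and for finite $B$,
\begin{equation}\label{eq:ir}
M_B(\beta)^2\ \le\ \frac1\beta\int_{[-\pi,\pi]^d}\frac{{\rm d}p}{(2\pi)^d}\,\frac1{\mathcal E(p)}\,\Big|\frac1{|B|}\sum_{x\in B}e^{ip\cdot x}\Big|^2 .
\end{equation}
(There is no zero momentum term because the Gibbs state below $\beta_c$ is unique, and hence mixing.) Free correlations are increasing limits of continuous nondecreasing functions of $\beta$, so they are left continuous. Thus \eqref{eq:ir} also holds at $\beta_c$. Along growing cubes $B$, the last factor in the integrand is at most $1$ and tends to $0$ for $p\ne0$. Dominated convergence gives $\Mt(\beta_c)=0$, and Theorem~\ref{thm:main} applies. \qed

\appendix
\section*{Appendix}
\section{From zero magnetization to uniqueness and continuity of the Gibbs state}

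The following is classical \cite{LML72}.

\begin{proposition}\label{prop:gibbs}
Assume {\bf C1}--{\bf C3} and $m^*(\beta)=0$. Then $\av{\cdot}^+_\beta$ is the only Gibbs state at $\beta$. If $\beta_k\to\beta$ and $\mu_k$ is a Gibbs state at $\beta_k$, then $\mu_k$ converges weakly to $\av{\cdot}^+_\beta$.
\end{proposition}

\begin{proof}
By the FKG inequality \cite{FKG71}, every Gibbs state $\mu$ at $\beta$ satisfies $\av{f}^-_\beta\le\mu(f)\le\av{f}^+_\beta$ for increasing local functions $f$. In particular $\mu(\sigma_x)=0$ for all $x$. Put $n_x=(1+\sigma_x)/2$ and $n_A=\prod_{x\in A}n_x$. Both $n_A$ and $\sum_{x\in A}n_x-n_A$ are increasing, so
\[
0\le\av{n_A}^+_\beta-\mu(n_A)\le\sum_{x\in A}\big(\av{n_x}^+_\beta-\mu(n_x)\big)=0 .
\]
The functions $n_A$ span the local functions, whence $\mu=\av{\cdot}^+_\beta$.

By {\bf C3}, the finite volume average $\av{f}^\tau_{\Lambda,\beta}$ of a local function is jointly continuous in $(\beta,\tau)$. Every subsequential limit of $(\mu_k)$ therefore satisfies the DLR equations at $\beta$ and equals $\av{\cdot}^+_\beta$. Compactness gives the convergence.
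\end{proof}

\end{document}
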